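\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\runin}[1]{\vspace{.3cm}\noindent\textbf{#1}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\surf}{\operatorname{surf}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Optimal Backlog in Vanilla Cup Games with Arbitrary Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each step of the vector cup game, a filler adds to a running error any
point in the convex hull of $m$ fixed vectors in $\R^n$, and an emptier then
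subtracts one of the $m$ vectors. The filler is adaptive, the game never ends,
and there is no resource augmentation. The standard basis gives the classical
cup game, where the optimal error is $\Theta(\log n)$. For general vectors, the
best previous bound we know of is linear in $n$.

We prove that if the vectors have Euclidean norm at most $1$, and $K$ is any
symmetric convex body of Gaussian measure at least $1/2$, then a deterministic
emptier can keep the error in $O(\sqrt{\log m})\cdot K$ forever. This is an
online analogue of Banaszczyk's vector balancing theorem that holds against an
adaptive adversary. It gives error $O(\sqrt{\log m\log n})$ in every
coordinate, and the factor $\sqrt{\log m}$ is optimal.

We also show that the optimal worst-case backlog for a cup game with $n$ cups
and an arbitrary list of $m$ schedules is $\Theta(\sqrt{n\log m})$, for
$n^2\le m\le 2^n$. On $p$ fully loaded unrelated processors we achieve backlog
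$O(\delta^{-1}\log(np))$ when no task demands more than a $1-\delta$ fraction
of a processor. Under any matroid constraint we achieve backlog $O(\sqrt n)$,
while the greedy algorithm can incur $\Omega(n)$. Our proofs establish that
these strategies exist, but do not make them efficient.
\end{abstract}

\section{Introduction}

A \defn{cup game with schedules} is played on $n$ initially empty cups, and is
specified by a list of \defn{schedules} $v_1,\ldots,v_m\in[0,1]^n$. In each
step, the \defn{filler} pours a vector of water that is coordinatewise at most
some convex combination of the schedules. The \defn{emptier} then picks one
schedule $v_j$ and removes up to $v_j(i)$ units from each cup $i$. The emptier
wants to minimize the \defn{backlog}, which is the largest amount of water that
any cup ever holds.

The cups are tasks and the water is unfinished work. The schedules are the
configurations in which a system can run for one time slice. Each batch of
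arriving work could be served at once if time slices were divisible, so the
backlog measures the cost of making indivisible decisions online.

Two lists of schedules are well understood. If the schedules are the standard
basis vectors, we get the single-processor cup game, and emptying from the
fullest cup achieves the optimal backlog $\Theta(\log n)$
\cite{DietzSl87,AdlerBeFr03}. If they are the indicator vectors of the
$p$-element sets, we get the $p$-processor game. Kuszmaul \cite{Kuszmaul20}
proved that greedy achieves backlog $O(\log n)$ there too, settling a problem
that goes back to Liu \cite{Liu69}. Both analyses track the total fill of the
$k$ fullest cups, and so both depend on the cups being interchangeable.

\runin{The difficulty of running at full load.}
Logarithmic bounds under more general constraints, such as matroids
\cite{ImMoZh21}, have relied on \defn{resource augmentation}: the filler may use
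only a $1-\epsilon$ fraction of the capacity. The spare capacity lets the
emptier pay for the small losses that rounding causes in every step. In a
\defn{vanilla} game, with no augmentation, these losses can accumulate forever.
They can do real damage. Letting the number of processors vary over time raises
the optimal backlog to $\Theta(n)$ \cite{KuszmaulWe21}, and even with a fixed
set of processors, affinities drive the backlog of greedy to $\Omega(n)$
(Appendix~\ref{app:greedy}).

The underlying question is geometric. In the \defn{vector cup game} on
$v_1,\ldots,v_m\in\R^n$, the filler adds a point of $P=\conv\{v_1,\ldots,v_m\}$
to a running \defn{error}, and the emptier subtracts one of the $v_j$. A
standard argument keeps the error in $n(P-P)$. The emptier holds a buffer in
$nP$; after the filler's move the buffer lies in $(n+1)P$, and by
Carath\'eodory's theorem it contains a full unit of some $v_j$. To our
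knowledge, this linear bound was the best general guarantee that is independent
of the length of the game.

\runin{Our results: discrepancy bounds against an adaptive filler.}
Our main theorem says that the emptier can come within a factor of
$O(\sqrt{\log m})$ of Banaszczyk's offline vector balancing bound
\cite{Banaszczyk98}. If $\|v_j\|_2\le1$ for all $j$, and $K$ is a symmetric
convex body of Gaussian measure at least $1/2$, then a deterministic emptier can
keep the error in $O(\sqrt{\log m})\cdot K$ forever. In particular, the
$O(\log n)$ bound of the single-processor game holds for \emph{every} family of
polynomially many unit vectors.

The same bound holds in a more flexible game. There, the filler adaptively
increases a fractional vector $X\in\R^m$, and the emptier must increase an
integer vector $Y\in\Z^m$ so that $\sum_j(X_j-Y_j)v_j$ stays small.

For cup games with $m$ arbitrary schedules we obtain backlog
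$O(\sqrt{n\log m})$. If each schedule serves at most $p$ cups, we obtain
$O(\sqrt{p\log m\log n})$. We also treat two families with exponentially many
schedules. On $p$ unrelated processors running at full load, the backlog is
$O(\delta^{-1}\log(np))$, provided that no single task asks for more than
$1-\delta$ units of processor time per step. Under an arbitrary matroid
constraint, with no such proviso, the backlog is $O(\sqrt n)$.

\runin{Lower bounds and limitations.}
The single-processor game shows that the factor $\sqrt{\log m}$ in the main
theorem cannot be reduced. We also construct lists of $m$ schedules that force
backlog $\Omega(\sqrt{n\log(m/n)})$, which matches our upper bound for
$n^2\le m\le2^n$.

Our strategies come from a minimax argument and a compactness argument, and we
do not know how to run them in polynomial time. We also do not know whether the
matroid bound can be made polylogarithmic, or whether the dependence on $\delta$
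can be removed for unrelated processors.

\runin{Related work and problem history.}
The vector cup game extends the chairman assignment problem \cite{Tijdeman80},
and is studied in dynamical systems under the name of error diffusion. Adler et
al.\ \cite{AdlerKi05} proved that the nearest-vertex rule has bounded error on
every polytope, with a bound that depends on the shape of the polytope. See
\cite{Czerwinski26,Harks26} for recent quantitative work on greedy rules.
Arguments like the linear bound above are classical in vector balancing
\cite{BaranyGr81}. Cup games under combinatorial constraints have recently been
studied when each cup fills at a fixed rate \cite{Mendoza26,ArndtMoPr26}.

In online vector balancing \cite{Spencer77}, a player must assign a sign to each
arriving vector. An adaptive adversary is very strong in that game. If the
vectors come from a known set of pairwise non-collinear vectors, the optimal
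error is within a constant factor of the radius of their zonotope
\cite{Barany79}; for the vectors $e_i-e_j$ of the carpool problem it is
$\Theta(n)$ \cite{Ajtai98,BansalPr26}. The known logarithmic bounds
\cite{AlweissLiSa21,KulkarniReRo24,AdenAli26} are randomized, require an
oblivious adversary, and grow with the number of steps. The vector cup game
escapes the adaptive lower bounds because the emptier may answer with any vector
on the list, including one that the filler did not use.

Several of our tools are borrowed. The scaling in Lemma~\ref{lem:average} is the
one used in entropic optimal transport \cite{PeyreCu19}, and the variance bound
there is of Hammersley--Chapman--Robbins type. Minimax arguments have been used
in connection with Banaszczyk's theorem in \cite{DadushGa19,KulkarniReRo24}. Our
concave penalty is in the spirit of pipage rounding \cite{AgeevSv04}. Compactly
supported distributions that tolerate small shifts also appear in recent work on
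the Beck--Fiala and Koml\'os problems (see \cite{AltschulerTi26} and its
references). Our lower bound examines faces of the reachable set, as
B\'ar\'any's does \cite{Barany79}.

\runin{Paper outline.}
Section~\ref{sec:prelims} fixes notation and proves two elementary lemmas.
Section~\ref{sec:overview} states the theorems and explains the main ideas.
Section~\ref{sec:vector} analyzes the vector cup game and gives the lower bound.
Section~\ref{sec:multi} treats unrelated processors and matroids.

\section{Preliminaries}\label{sec:prelims}

We assume $m,n\ge2$, and write $A$ for the matrix with columns
$v_1,\ldots,v_m$. The error starts at $z_0=0$. We consider two ways of updating
it, and in both the filler sees all earlier moves.
\begin{itemize}
\item In the vector cup game, the filler picks
$x_t\in\conv\{v_1,\ldots,v_m\}$, the emptier then picks $j_t\in[m]$, and
$z_t=z_{t-1}+x_t-v_{j_t}$.
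\item In the \defn{monotone rounding game}, the filler picks
$x_t\in\R_{\ge0}^m$, the emptier then picks $y_t\in\Z_{\ge0}^m$, and
$z_t=z_{t-1}+A(x_t-y_t)$. We say that the emptier issues $y_t(j)$
\defn{tokens} of type $j$.
\end{itemize}

A \defn{body} is a compact convex set $K=-K$ with nonempty interior. Its norm is
$\|\cdot\|_K$, and the dual norm is $\|w\|_K^*=\max_{z\in K}w\cdot z$. The
standard Gaussian measure is $\gamma$. We write $M\succeq vv^{\mathsf T}$ to
mean that $u^{\mathsf T}Mu\ge(u\cdot v)^2$ for all $u$.

If a cup receives $a_r$ units of water and is offered $b_r$ units of service in
step $r$, then its fill after step $t$ is
\begin{equation}\label{eq:fill}
\max_{0\le s\le t}\ \sum_{s<r\le t}(a_r-b_r).
\end{equation}
In a cup game with schedules, the emptier can choose a point $x_t$ of the convex
hull that dominates the water poured, and respond as in the vector cup game. By
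\eqref{eq:fill}, the backlog is then at most $2\sup_t\|z_t\|_\infty$.

The first lemma lets us assume that the length of the game is known.

\begin{lemma}\label{lem:compact}
Let $D\subset\R^n$. Suppose that, for each error and each move of the filler,
only finitely many replies lead to an error in $D$. If for every $T$ the emptier
can keep the error in $D$ for $T$ steps, then it can do so forever.
\end{lemma}
\begin{proof}
Let $D_T$ be the set of errors in $D$ from which the emptier can stay in $D$ for
$T$ more steps. These sets decrease with $T$, and $0\in D_\infty=\bigcap_TD_T$.
Given $z\in D_\infty$ and a move of the filler, for every $T$ some reply leads
into $D_T$. One of the finitely many replies works for infinitely many $T$, and
so leads into $D_\infty$.
\end{proof}

Our potential functions are convex conjugates. Let $K$ be a body and let
$h:\R^n\to\R$ be twice continuously differentiable, with positive definite
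Hessian and with $|h(w)|\le R\|w\|_K^*$ for all $w$. For $N>0$, define
\begin{equation}\label{eq:Phi}
\Phi(z)=\max_{\|w\|_K^*\le N}\ \bigl(w\cdot z-h(w)\bigr).
\end{equation}
The maximizer $w(z)$ is unique, and hence continuous in $z$. We call it the
\defn{price} at $z$.

\begin{lemma}\label{lem:conjugate}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] $\Phi(0)\le RN$, and $\Phi(z)\ge N(\|z\|_K-R)$ for all $z$.
\item[(b)] $\Phi(z+tv)=\Phi(z)+t\,w(z)\cdot v+o(t)$ as $t\to0$.
\item[(c)] If $\nabla^2h(w(z))\succeq vv^{\mathsf T}$, then
$\Phi(z+tv)+\Phi(z-tv)-2\Phi(z)\le(1+o(1))t^2$ as $t\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $|h|\le RN$ on the domain of the maximum. Part (b) follows
from the continuity of the price and the inequalities
$t\,w(z)\cdot v\le\Phi(z+tv)-\Phi(z)\le t\,w(z+tv)\cdot v$.

For (c), let $w=w(z)$ and $u=w(z+tv)-w$, so that $u\to0$. The optimality of $w$
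gives $(z-\nabla h(w))\cdot u\le0$. Since the Hessian is continuous and positive
definite,
\[
h(w+u)-h(w)-\nabla h(w)\cdot u=\tfrac{1+o(1)}2\,u^{\mathsf T}\nabla^2h(w)u
\ge\tfrac{1-o(1)}2(u\cdot v)^2 .
\]
Therefore
\[
\Phi(z+tv)-\Phi(z)-t\,w\cdot v\le t\,(u\cdot v)-\tfrac{1-o(1)}2(u\cdot v)^2
\le\tfrac{1+o(1)}2\,t^2 .
\]
Adding this inequality for $t$ and $-t$ proves (c).
\end{proof}

Finally, let $\psi(s)=(s-\lfloor s\rfloor)(\lceil s\rceil-s)$. This function is
$1$-Lipschitz and takes values in $[0,1/4]$. If $s\notin\Z$ and $t$ is small,
then
\begin{equation}\label{eq:psi}
\psi(s+t)+\psi(s-t)-2\psi(s)=-2t^2 .
\end{equation}

\section{Technical Overview}\label{sec:overview}

\subsection{Analyzing the Vector Cup Game}

\begin{theorem}\label{thm:main}
Let $v_1,\ldots,v_m\in\R^n$ have Euclidean norm at most $1$, and let $K$ be a
body with $\gamma(K)\ge1/2$. In both the vector cup game and the monotone
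rounding game, a deterministic emptier can guarantee that
$\|z_t\|_K=O(\sqrt{\log m})$ for all $t$. In particular, it can guarantee that
$\|z_t\|_\infty=O(\sqrt{\log m\log n})$ for all $t$.
\end{theorem}

\begin{theorem}\label{thm:schedules}
Every cup game with $n$ cups and $m$ schedules has a deterministic emptying
strategy with backlog $O(\sqrt{n\log m})$. If each schedule has at most $p$
nonzero entries, there is one with backlog $O(\sqrt{p\log m\log n})$.
Conversely, for $n\ge8$ and $2n\le m\le2^n$, there is a list of at most $m$
schedules on which every deterministic emptier has backlog
$\Omega(\sqrt{n\log(m/n)})$.
\end{theorem}

The core of both upper bounds is the monotone rounding game. The vector cup game
reduces to it by storing the issued tokens in a short queue.

\runin{Making the loss per step negligible.}
The emptier uses the potential \eqref{eq:Phi} with a very large $N$. By
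Lemma~\ref{lem:conjugate}(a), increasing $\Phi$ by $m/4$ worsens our bound on
the error by only $m/(4N)$. So if we can round with loss $m/4$ per step, for a
value of $R$ that does not depend on $N$, then we can survive any finite number
of steps. Lemma~\ref{lem:compact} does the rest.

Suppose that the emptier first chooses the best \emph{fractional} reply, with a
penalty $\psi$ for each fractional coordinate. The resulting price $w$ satisfies
$w\cdot v_j\le1$ for all $j$, since otherwise it would pay to subtract more of
$v_j$. If coordinate $j$ is fractional, then also $w\cdot v_j\ge-1$. We call
such a pair $(w,j)$ \defn{tight}. If $\nabla^2h(w)\succeq v_jv_j^{\mathsf T}$ at
every tight pair, then the concavity of $\psi$ beats the convexity of $\Phi$,
and the best fractional reply is in fact integral.

\runin{Paying for $m$ directions at once.}
It remains to find a function $h$ that is curved at all tight pairs and grows
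slowly. The obvious candidate $\sum_j\sqrt{1+(w\cdot v_j)^2}$ is curved enough,
up to a constant, but its gradients fill the zonotope of the $v_j$. We instead
take $h$ to be a combination of functions
$\log\int e^{w\cdot z}\,d\rho(z)$, where $\rho$ is supported in the target body.
The growth bound is then automatic, and the Hessian at $w$ is the covariance of
$\rho$ tilted by $e^{w\cdot z}$.

By the minimax theorem, it is enough to handle a constant fraction of any given
distribution of tight pairs. We start from a density $g$ on the body that is
rarely much smaller at $z+v_j$ than at $z$, such as a truncated Gaussian. We
then split $g$ among the tight pairs, giving the pair $(w,j)$ a share
proportional to $e^{w\cdot z}$. When $z$ moves forward by $v_j$, the weight of
this pair shrinks by at most a factor of $e$, and \emph{no competitor's weight
grows by more than a factor of $e$}. The pair's share is therefore spread out
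along $v_j$, which is the covariance bound that we need. The number of vectors
enters only through a union bound in the construction of $g$.

\subsection{Analyzing Multi-Processor Games}

In the cup game on $p$ \defn{unrelated processors}, processor $k$ removes water
from cup $i$ at speed $s_{ik}\in[0,1]$. In each step the filler picks time shares
$x_{ik}\ge0$, with $\sum_ix_{ik}\le1$ for each processor $k$ and
$\sum_kx_{ik}\le1-\delta$ for each cup $i$. It pours at most $\sum_ks_{ik}x_{ik}$
units into cup $i$. The emptier picks a matching between processors and cups,
and removes up to $s_{ik}$ units from cup $i$ if it is matched to $k$. Every
processor may be fully loaded in every step.

\begin{theorem}\label{thm:unrelated}
For every $\delta\in(0,1)$, the cup game on $n$ cups and $p$ unrelated processors
has a deterministic emptying strategy with backlog $O(\delta^{-1}\log(np))$.
\end{theorem}

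In the \defn{matroid cup game}, the schedules are the indicator vectors of the
bases of a matroid on the cups. This includes unit-speed processors with
arbitrary affinities and $\delta=0$.

\begin{theorem}\label{thm:matroid}
Every matroid cup game on $n$ cups has a deterministic emptying strategy with
backlog $O(\sqrt n)$.
\end{theorem}

For Theorem~\ref{thm:unrelated}, we round the $np$ time shares with
Theorem~\ref{thm:main}, and then group the tokens into matchings. For
Theorem~\ref{thm:matroid}, we reuse the penalty argument. An explicit $h$ is
curved enough to round the large connected components of a face of the base
polytope, and Carath\'eodory's theorem handles the small ones.

\subsection{Lower Bound Constructions}

The single-processor game forces $\|z_t\|_\infty=\Omega(\log n)$ with $m=n$
\cite{AdlerBeFr03}, so both bounds of Theorem~\ref{thm:main} are tight in that
case.

The lower bound in Theorem~\ref{thm:schedules} comes from volume. If the filler
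plays inside a facet $F$ of a $d$-dimensional polytope while the error is extreme
in the normal direction of $F$, then the emptier must reply with a vertex of $F$.
The filler then controls the error modulo the lattice generated by the edges of
$F$. When $F$ is a simplex, the reachable set must therefore have a face that is
$(d-1)!$ times as large as $F$.

\section{Analyzing the Vector Cup Game}\label{sec:vector}

Call a probability density $g$ on $\R^n$ \defn{$\theta$-stable} (for
$v_1,\ldots,v_m$) if
\[
\Pr_{z\sim g}\bigl[\,g(z+v_j)\ge e^{-2}g(z)\text{ for all }j\in[m]\,\bigr]\ge\theta .
\]
Both Theorem~\ref{thm:main} and the upper bounds in Theorem~\ref{thm:schedules}
are instances of the following statement.

\begin{theorem}\label{thm:stable}
There is a universal constant $C$ for which the following holds. If some
$\frac34$-stable density vanishes outside the body $K$, then in both games a
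deterministic emptier can guarantee that $\|z_t\|_K\le C$ for all $t$.
\end{theorem}

Recall that a pair $(w,j)$ is tight if $w\cdot v_k\le1$ for all $k\in[m]$ and
$w\cdot v_j\ge-1$. The proof of Theorem~\ref{thm:stable} rests on two lemmas.

\begin{lemma}\label{lem:curved}
Suppose that some $\frac23$-stable density vanishes outside $K$. For every
$N>0$, there is a smooth function $h:\R^n\to\R$ with positive definite Hessian
such that $|h(w)|\le1500\|w\|_K^*$ for all $w$, and
\[
\nabla^2h(w)\succeq v_jv_j^{\mathsf T}\qquad
\text{for every tight pair $(w,j)$ with }\|w\|_K^*\le N .
\]
\end{lemma}

\begin{lemma}\label{lem:round}
Suppose that $v_1,\ldots,v_m$ are linearly independent. Let $h$ be as in
Lemma~\ref{lem:curved}, and define $\Phi$ by \eqref{eq:Phi}. For all $z\in\R^n$
and $x\in\R_{\ge0}^m$, there is $y\in\Z_{\ge0}^m$ with
\[
\Phi(z+A(x-y))\le\Phi(z)+m/4 .
\]
\end{lemma}

We prove the lemmas in Subsections~\ref{sec:curved} and~\ref{sec:round}, and the
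theorem in Subsection~\ref{sec:stableproof}. Subsection~\ref{sec:densities}
constructs stable densities, and Subsection~\ref{sec:lower} gives the lower
bound.

\subsection{Proof of Lemma \ref{lem:curved}}\label{sec:curved}

Let $g$ be the stable density. For a probability density $\rho$ that vanishes
outside $K$, define
\[
h_\rho(w)=\ln\int e^{w\cdot z}\rho(z)\,dz,\qquad
\rho_w(z)=e^{w\cdot z-h_\rho(w)}\rho(z).
\]
Then $h_\rho$ is smooth and $|h_\rho(w)|\le\|w\|_K^*$. Moreover,
\begin{equation}\label{eq:hessian}
u^{\mathsf T}\nabla^2h_\rho(w)u=\Var_{z\sim\rho_w}(u\cdot z),
\end{equation}
which is positive for $u\ne0$ because $\rho_w$ is a density. Say that $\rho$
\defn{covers} the pair $(w,j)$ if
$\nabla^2h_\rho(w)\succeq\frac1{250}v_jv_j^{\mathsf T}$.

We first show that one density can cover a constant fraction of any weighted
family of tight pairs.

\begin{lemma}\label{lem:average}
Let $(w_1,j_1),\ldots,(w_M,j_M)$ be tight pairs, with positive weights
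$\mu_1,\ldots,\mu_M$ that sum to $1$. Some density $\rho$ vanishing outside $K$
covers pairs of total weight at least $1/3$.
\end{lemma}
\begin{proof}
For $s\in\R^M$, let
\[
Z_s(z)=\sum_{a=1}^Me^{s_a+w_a\cdot z},\qquad
L(s)=\int g(z)\ln Z_s(z)\,dz-\sum_a\mu_as_a .
\]
The function $L$ is smooth, and it does not change when a constant is added to
all of the $s_a$. When $\max_as_a=0$, we have
$L(s)\ge\sum_a\mu_a|s_a|-\max_a\|w_a\|_K^*$. Hence $L$ attains its minimum. Fix a
minimizer $s$, and write $Z=Z_s$. The equation $\partial L/\partial s_a=0$ says
that
\[
\pi_a(z)=\frac{e^{s_a+w_a\cdot z}}{\mu_a\,Z(z)}\,g(z)
\]
is a probability density. By the definition of $Z$,
\begin{equation}\label{eq:mixture}
\sum_a\mu_a\pi_a=g .
\end{equation}
Let $\rho$ be the probability density proportional to $g/Z$. Then
$\rho_{w_a}=\pi_a$ for every $a$.

Let $G$ be the set of $z$ such that $g(z+v_j)\ge e^{-2}g(z)$ for all $j$. By
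stability and \eqref{eq:mixture}, $\sum_a\mu_a\pi_a(\R^n\setminus G)\le1/3$. By
Markov's inequality, the indices $a$ with $\pi_a(G)\ge1/2$ have total weight at
least $1/3$. Fix such an $a$, and let $v=v_{j_a}$. We show that $\rho$ covers
$(w_a,j_a)$.

Since all of the pairs are tight, $w_b\cdot v\le1$ for every $b$, and so
$Z(z+v)\le e\,Z(z)$. We also have $w_a\cdot v\ge-1$. It follows that
\begin{equation}\label{eq:forward}
\pi_a(z+v)\ge e^{-4}\,\pi_a(z)\qquad\text{for all }z\in G .
\end{equation}
Fix $u\in\R^n$, and let $f(z)=u\cdot z-\E_{z'\sim\pi_a}[u\cdot z']$. Then
\[
(u\cdot v)^2=(f(z+v)-f(z))^2\le2f(z)^2+2f(z+v)^2 .
\]
Integrating this against $\pi_a$ over $G$, and applying \eqref{eq:forward} to
the last term,
\begin{align*}
\tfrac12(u\cdot v)^2
&\le2\int f(z)^2\pi_a(z)\,dz+2e^4\int f(z+v)^2\pi_a(z+v)\,dz\\
&=2(1+e^4)\Var_{z\sim\pi_a}(u\cdot z).
\end{align*}
Since $4(1+e^4)<250$, the claim follows from \eqref{eq:hessian}.
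\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curved}]
Choose finitely many tight pairs $(w_1,j_1),\ldots,(w_M,j_M)$ such that, for
every tight pair $(w,j)$ with $\|w\|_K^*\le N$, some $a$ has $j_a=j$ and
$\|w-w_a\|_K^*\le1/4$. This is possible because the set of such pairs is
bounded.

Each density $\rho$ vanishing outside $K$ covers some subset of the $M$ pairs.
Keep one density for each subset that occurs. By Lemma~\ref{lem:average} and
continuity, for every probability vector $\mu$ on $[M]$, one of these finitely
many densities covers weight at least $1/3$. The minimax theorem for finite
zero-sum games now gives a distribution $q$ over them such that \emph{each} of
the $M$ pairs is covered with probability at least $1/3$. Define
\[
h=1500\cdot\E_{\rho\sim q}[h_\rho].
\]
This function is smooth, has positive definite Hessian, and satisfies
$|h(w)|\le1500\|w\|_K^*$.

Let $(w,j)$ be a tight pair with $\|w\|_K^*\le N$, and choose $a$ as above. Since
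$|(w-w_a)\cdot z|\le1/4$ on $K$, we have
$\rho_w\ge e^{-1/2}\rho_{w_a}\ge\frac12\rho_{w_a}$ pointwise, for every $\rho$.
The variance of a random variable $f$ is $\min_c\E[(f-c)^2]$, so
\eqref{eq:hessian} gives $\nabla^2h_\rho(w)\succeq\frac12\nabla^2h_\rho(w_a)$.
Therefore
\[
\nabla^2h(w)\succeq1500\cdot\frac12\cdot\frac13\cdot\frac1{250}\,v_jv_j^{\mathsf T}
=v_jv_j^{\mathsf T}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:round}}\label{sec:round}

For $y\in\R_{\ge0}^m$, define
\[
H(y)=\Phi(z+A(x-y))+\sum_j\psi(y_j).
\]
Since $A$ is injective, Lemma~\ref{lem:conjugate}(a) shows that $H(y)\to\infty$
as $y\to\infty$. So $H$ has a minimizer $y$, and
\[
\Phi(z+A(x-y))\le H(y)\le H(x)\le\Phi(z)+m/4 .
\]
It remains to show that $y$ is integral. Let $w$ be the price at $z+A(x-y)$.

Any coordinate of $y$ can be increased. By Lemma~\ref{lem:conjugate}(b), for
small $t>0$ and every $k$,
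\[
0\le H(y+te_k)-H(y)\le-t\,w\cdot v_k+t+o(t).
\]
Thus $w\cdot v_k\le1$ for all $k$. Now suppose that $y_j\notin\Z$. Then $y_j>0$,
so $y_j$ can also be decreased, and the same calculation gives
$w\cdot v_j\ge-1$. The pair $(w,j)$ is therefore tight, and
$\nabla^2h(w)\succeq v_jv_j^{\mathsf T}$. By Lemma~\ref{lem:conjugate}(c) and
\eqref{eq:psi},
\[
H(y+te_j)+H(y-te_j)-2H(y)\le(1+o(1))t^2-2t^2<0
\]
for small $t>0$. This contradicts the minimality of $y$. \qed

\subsection{Proof of Theorem \ref{thm:stable}}\label{sec:stableproof}

We begin by adding coordinates that count the tokens and make the vectors
independent. Let
\[
\tilde v_j=\Bigl(v_j,\ \frac1{16},\ \frac{e_j}{16m}\Bigr)\in\R^n\times\R\times\R^m,
\qquad \tilde K=K\times[-1,1]^{1+m}.
\]
Let $\tilde g$ be the product of the given density and the uniform density on
$[-1,1]^{1+m}$. With probability at least $1-\frac1{32}-\frac m{32m}=\frac{15}{16}$,
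a uniform point of this cube stays in the cube under all $m$ shifts. Since
$\frac34\cdot\frac{15}{16}\ge\frac23$, the density $\tilde g$ is $\frac23$-stable
for the $\tilde v_j$.

Consider the monotone rounding game on the $\tilde v_j$, with error $\tilde z_t$.
Fix a number of steps $T$, and apply Lemmas~\ref{lem:curved} and~\ref{lem:round}
with the body $\tilde K$ and $N=Tm$. The emptier can ensure that
$\Phi(\tilde z_t)\le\Phi(0)+Tm/4$ for all $t\le T$. By
Lemma~\ref{lem:conjugate}(a) with $R=1500$,
\[
\|\tilde z_t\|_{\tilde K}\le2R+\tfrac14\le C_0,\qquad\text{where }C_0=3001 .
\]
The bound does not depend on $T$. Because the $\tilde v_j$ are linearly
independent, only finitely many integer replies to a given move keep the error in
$C_0\tilde K$. So by Lemma~\ref{lem:compact}, the emptier can maintain the bound
forever. Reading off the first $n$ coordinates proves the theorem for the
monotone rounding game.

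In the vector cup game, the emptier writes each move of the filler as $A\xi_t$,
where $\xi_t$ is a probability vector, and feeds $\xi_t$ to the strategy above.
By the counting coordinate, the number of tokens issued in the first $t$ steps is
within $B=16C_0$ of $t$. The emptier keeps the tokens in a queue that initially
holds $B$ extra tokens of type $1$. In each step, it appends the new tokens, and
then removes one token and plays the corresponding vector. The queue is never
empty when a token is needed, and it holds at most $2B$ tokens at the end of each
step.

The error in the vector cup game therefore equals the error in the rounding game,
plus the sum of the queued vectors, minus $Bv_1$. Stability implies that some $z$
has $z,z+v_j\in K$ for all $j$, so $\|v_j\|_K\le2$. Hence
$\|z_t\|_K\le C_0+6B$ for all $t$. \qed

\subsection{Constructing stable densities}\label{sec:densities}

\begin{proof}[Proof of Theorem \ref{thm:main}]
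A symmetric slab of half-width $2/3$ has Gaussian measure less than $1/2$, so $K$
contains the Euclidean ball of radius $2/3$. Thus $\|v_j\|_K\le3/2$, and $4K$
contains all points within distance $2$ of $K$. The Gaussian isoperimetric
inequality states that, if $\gamma(K)\ge1/2$, then the $r$-neighborhood of $K$
has measure at least $\Pr[\mathcal N(0,1)\le r]$. It gives $\gamma(4K)\ge0.97$.

Let $\sigma=\sqrt{2\ln(16m)}$, and let $g$ be the density of
$\mathcal N(0,\sigma^2I)$ conditioned on $5\sigma K$. Suppose that
\begin{equation}\label{eq:typical}
z\in4\sigma K\qquad\text{and}\qquad z\cdot v_j\le\sigma^2\ \text{ for all }j .
\end{equation}
Then $z+v_j\in5\sigma K$, since $\sigma\ge3/2$, and
\[
\frac{g(z+v_j)}{g(z)}=\exp\Bigl(-\frac{z\cdot v_j}{\sigma^2}-\frac{\|v_j\|_2^2}{2\sigma^2}\Bigr)\ge e^{-2}.
\]
Under $\mathcal N(0,\sigma^2I)$, the event \eqref{eq:typical} has probability at
least $0.97-me^{-\sigma^2/2}\ge3/4$. Conditioning on $5\sigma K$ only increases
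this probability. So $g$ is $\frac34$-stable, and Theorem~\ref{thm:stable} gives
$\|z_t\|_K\le5C\sigma$.

For the last statement, take $K$ to be the cube of half-width $\sqrt{2\ln(4n)}$,
which has Gaussian measure at least $1/2$.
\end{proof}

For vectors with bounded entries, a different density avoids the factor
$\sqrt{\log n}$.

\begin{lemma}\label{lem:cube}
If $v_1,\ldots,v_m\in[-1,1]^n$, then there is a $\frac34$-stable density
vanishing outside $[-r,r]^n$, where $r=\sqrt{320\,n\ln(8m)}$.
\end{lemma}
\begin{proof}
Let $g$ be the density of $z=rs$, where $s_1,\ldots,s_n$ are independent and each
has density $\frac{15}{16}(1-s_i^2)^2$ on $(-1,1)$. Let $\phi(s)=-2\ln(1-s^2)$
and $d_i=1-|s_i|$. Then $|\phi'(s_i)|\le2/d_i$, and $\phi''\le16/d_i^2$ at all
points within $d_i/2$ of $s_i$.

We have $\E[d_i^{-2}]=\frac{15}{16}\int_{-1}^1(1+|s|)^2\,ds\le5$. So with
probability at least $7/8$,
\begin{equation}\label{eq:D}
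\sum_id_i^{-2}\le40n .
\end{equation}
In that case $1/r\le d_i/2$ for every $i$, and Taylor's theorem gives
\[
\ln\frac{g(z)}{g(z+v_j)}\le\frac1r\sum_iv_j(i)\,\phi'(s_i)+\frac8{r^2}\sum_id_i^{-2}
\le\frac1r\sum_iv_j(i)\,\phi'(s_i)+1 .
\]
Condition on values of $|s_1|,\ldots,|s_n|$ that satisfy \eqref{eq:D}. The
$\phi'(s_i)$ then have independent uniform signs, and
$\sum_i\phi'(s_i)^2\le160n$. By Hoeffding's inequality,
$\sum_iv_j(i)\phi'(s_i)$ exceeds $r$ with probability at most
$e^{-r^2/(320n)}=\frac1{8m}$. A union bound over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:schedules}]
The backlog is at most twice the $\ell_\infty$ error in the vector cup game.
Lemma~\ref{lem:cube} and Theorem~\ref{thm:stable} bound this error by
$O(\sqrt{n\log m})$. If each schedule has at most $p$ nonzero entries, apply
Theorem~\ref{thm:main} to the vectors $v_j/\sqrt p$.
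\end{proof}

Since Theorem~\ref{thm:main} allows any body, it also derandomizes sampling from
adaptively chosen distributions. For a matrix $M$, let $\gamma_2(M)$ be the least
$\Gamma$ such that $M=UV$, where the rows of $U$ have Euclidean norm at most
$\Gamma$ and the columns of $V$ have Euclidean norm at most $1$.

\begin{corollary}\label{cor:sampling}
Let $M$ be the incidence matrix of $n$ sets over $m$ points. Suppose that in each
step an adaptive adversary names a distribution on the points, and an algorithm
then picks one point. A deterministic algorithm can ensure that, at all times and
for each set, the number of picks in the set is within
$O(\gamma_2(M)\sqrt{\log m\log n})$ of the total probability that the set has
received.
\end{corollary}
\begin{proof}
Play the vector cup game on the columns of $V$. The set
$\{z:\|Uz\|_\infty\le\gamma_2(M)\sqrt{2\ln(8n)}\}$ has Gaussian measure at least
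$3/4$. Apply Theorem~\ref{thm:main} to its intersection with a large ball.
\end{proof}

Matou\v{s}ek, Nikolov and Talwar \cite{MatousekNiTa20} proved that $\gamma_2(M)$
is at most $O(\log n)$ times the hereditary discrepancy of $M$, and that it is
$O_d(\log^dL)$ for axis-parallel boxes in the grid $[L]^d$. For boxes, the error
in Corollary~\ref{cor:sampling} is thus $O_d(\log^{d+1}L)$, however many points
are picked.

\subsection{A lower bound of $\Omega(\sqrt{n\log(m/n)})$}\label{sec:lower}

We write $\surf$ for surface area.

\begin{lemma}\label{lem:volume}
Let $d\ge2$, and let $V\subset[-1,1]^d$ be a finite set of more than $d$ points,
no $d+1$ of which lie on a hyperplane. Let $P=\conv V$. If a deterministic
emptier keeps $\|z_t\|_\infty\le B$ forever in the vector cup game on $V$, then
\[
2d\,(2B)^{d-1}\ge(d-1)!\,\vol(P).
\]
\end{lemma}
\begin{proof}
Let $S\subset[-B,B]^d$ be the closure of the set of errors that the filler can
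reach. For all $z\in S$ and $x\in P$, some $v\in V$ has $z+x-v\in S$. This holds
by definition for reachable $z$, and it passes to limits because $V$ is finite.

Let $F$ be a facet of $P$ with outer normal $w$. It is a simplex, and its
vertices $u_0,\ldots,u_{d-1}$ are the only points of $V$ that it contains. Let
$S_F$ be the set of points of $S$ that maximize $w\cdot z$. If $z\in S_F$,
$x\in F$ and $z+x-v\in S$, then $w\cdot v\ge w\cdot x$. So $v$ is a vertex of
$F$, and $z+x-v\in S_F$.

Let $\Lambda$ be the lattice generated by the vectors $u_i-u_0$. We have shown
that, modulo $\Lambda$, the set $S_F$ is closed under adding $\theta(u_i-u_0)$
for every $i$ and every $\theta\in[0,1]$. Hence $S_F+\Lambda$ is an entire
hyperplane, and
\[
\vol_{d-1}(S_F)\ge\det\Lambda=(d-1)!\,\vol_{d-1}(F).
\]

The sets $S_F$ lie in distinct facets of $\conv S$, and surface area is monotone
under inclusion of convex sets. Therefore
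\[
2d\,(2B)^{d-1}\ge\surf(\conv S)\ge(d-1)!\,\surf(P).
\]
Finally, $\surf(P)\ge\vol(P)$. Indeed, the projection of $P$ along a coordinate
axis has volume at least $\vol(P)/2$ and at most $\surf(P)/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:schedules}]
Let $k=\min\{\lfloor\log_2(m/n)\rfloor,\lfloor n/2\rfloor\}$, so that $k\ge1$ and
$k=\Omega(\log(m/n))$. Let $q$ be the largest power of two with $qk\le n/2$, and
let $d=qk>n/4$. Let $H$ be a $q\times q$ Hadamard matrix with columns
$H_1,\ldots,H_q$. Consider the $q2^k\le m$ points
\[
(\epsilon_1H_r,\ldots,\epsilon_kH_r)\in\{-1,1\}^d,\qquad
r\in[q],\ \ \epsilon\in\{-1,1\}^k .
\]
Their convex hull is obtained by applying $I_k\otimes H$ to the set
$\{\xi\in\R^{k\times q}:\sum_r\max_l|\xi_{lr}|\le1\}$. The map has determinant
$\pm q^{d/2}$, and the set has volume $2^d(k!)^q/d!$. So the convex hull has
volume at least
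\[
q^{d/2}\cdot\frac{2^d(k/e)^d}{d^d}=\Bigl(\frac2{e\sqrt q}\Bigr)^d .
\]
Perturb the points inside the cube, to obtain a set $V$ with no $d+1$ points on a
hyperplane and with $\vol(\conv V)\ge(2\sqrt q)^{-d}$. By Lemma~\ref{lem:volume},
any bound $B$ that an emptier maintains on $V$ satisfies
\[
2B\ge\frac{d-1}e\cdot\frac1{2\sqrt q}\cdot(4d\sqrt q)^{-1/(d-1)}
=\Omega(d/\sqrt q)=\Omega(\sqrt{nk}),
\]
where we used $q\le d$.

To turn this into a cup game, use $2d\le n$ cups named $(i,+)$ and $(i,-)$. Each
$v\in V$ gives a schedule that serves cup $(i,\pm)$ by $(1\pm v(i))/2$. To play
$x\in\conv V$, the filler pours $(1\pm x(i))/2$ into cup $(i,\pm)$. By
\eqref{eq:fill}, this cup holds at least $\pm z_t(i)/2$ after step $t$. The
backlog is therefore at least $\frac12\sup_t\|z_t\|_\infty=\Omega(\sqrt{nk})$.
\end{proof}

\section{Analyzing Multi-Processor Games}\label{sec:multi}

\subsection{Proof of Theorem \ref{thm:unrelated}}

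In each step, the emptier chooses time shares $x_{ik}$ that account for the water
just poured. It feeds them to a monotone rounding game in
$\R^n\times\R^n\times\R^p$. That game has a vector $(s_{ik}e_i,\,e_i,\,e_k)$ with
weight $x_{ik}$ for each cup $i$ and processor $k$. It also has an idle vector
$(0,0,e_k)$ with weight $1-\sum_ix_{ik}$ for each processor $k$. We say that a
token of type $(i,k)$ belongs to processor $k$, names cup $i$, and carries
$s_{ik}$ units of work. Idle tokens belong to their processor and name no cup.

There are $(n+1)p$ vectors, each of norm at most $\sqrt3$. By
Theorem~\ref{thm:main}, the error can be kept at most $B$ in every coordinate, for
some integer $B=O(\log(np))$. The three blocks of coordinates give the following
guarantees.
\begin{enumerate}
\item[(i)] In any interval of steps, the tokens issued for cup $i$ carry at least
as much work as the water poured into cup $i$, minus $2B$.
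\item[(ii)] In any interval of $\ell$ steps, at most $(1-\delta)\ell+2B$ tokens
naming cup $i$ are issued.
\item[(iii)] After $t$ steps, each processor has received between $t-B$ and $t+B$
tokens.
\end{enumerate}

Number the tokens of each processor in order of issue. By (iii), token number $a$
is issued in one of the steps $a-B,\ldots,a+B$. Let $L=\lceil4B/\delta\rceil$, and
let \defn{batch} $r\ge1$ consist of the tokens numbered $(r-1)L+1,\ldots,rL$ of
every processor. This batch is issued during steps $(r-1)L+1-B,\ldots,rL+B$. By
(ii), the number of its tokens that name any one cup is at most
\[
(1-\delta)(L+2B)+2B\le L .
\]

The non-idle tokens of a batch thus form a bipartite multigraph on processors and
cups with maximum degree at most $L$. By K\H{o}nig's edge-coloring theorem, its
edges can be partitioned into $L$ matchings. The emptier plays the matchings of
batch $r$ in steps $rL+B+1,\ldots,(r+1)L+B$. Every non-idle token is then executed
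after it is issued, and at most $D=2L+2B$ steps later.

Consider any cup and any interval $(s,t]$ of steps. The service offered to the
cup in this interval includes the work of all tokens issued for it in $(s,t-D]$.
By (i), this is at least the water poured into the cup in $(s,t-D]$, minus $2B$.
The remaining steps of the interval bring at most $D$ more units. By
\eqref{eq:fill}, the backlog is at most $D+2B=O(\delta^{-1}\log(np))$. \qed

\subsection{Proof of Theorem \ref{thm:matroid}}

Let $P$ be the base polytope of the matroid. We use two standard facts about base
polytopes (see \cite{Schrijver03,FeichtnerSt05}).
\begin{itemize}
\item Every face of $P$ is a product $\prod_SP_S$ over the parts $S$ of a
partition of $[n]$, where $P_S\subset\R^S$ is the base polytope of a connected
matroid on $S$ and has dimension $|S|-1$.
\item For a positive integer $k$, every integer point of $kP_S$ is a sum of $k$
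vertices of $P_S$.
\end{itemize}

It suffices to keep $\|z_t\|_\infty=O(\sqrt n)$ in the vector cup game on the
vertices of $P$. By Lemma~\ref{lem:compact}, we may fix the number of steps $T$.
Let $\lambda=\lceil\sqrt n\rceil$ and $\chi(s)=\sqrt{1+s^2}-1$, and define
\[
h(w)=\frac{24}\lambda\sum_{i<j}\chi(w_i-w_j)+\sum_i\chi(w_i).
\]
This function is smooth, its Hessian is positive definite, and
$|h(w)|\le R\|w\|_1$ for $R=24n/\lambda+1$. Define $\Phi$ by \eqref{eq:Phi}, with
$K=[-1,1]^n$ and $N=Tn$.

We have $\chi''\ge1/12$ on $[-2,2]$. Suppose that $|S|\ge\lambda$ and that the
coordinates of $w$ in $S$ differ by at most $2$. Then for all $u\in\R^n$ and
distinct $a,b\in S$, writing $\bar u$ for the mean of $u$ over $S$,
\begin{equation}\label{eq:clique}
u^{\mathsf T}\nabla^2h(w)u\ge\frac2\lambda\sum_{\substack{i<j\\ i,j\in S}}(u_i-u_j)^2
=\frac{2|S|}\lambda\sum_{i\in S}(u_i-\bar u)^2\ge(u_a-u_b)^2 .
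\end{equation}

Fix $X_0\in\lambda P$, and use the potential
\[
\Psi(z)=\min_{X\in\lambda P}\Phi(z+X_0-X).
\]
We claim that, for all $z$ and all $x\in P$, some vertex $y$ of $P$ satisfies
$\Psi(z+x-y)\le\Psi(z)+n/4$. Given the claim,
$\Psi(z_t)\le\Phi(0)+Tn/4$ for $t\le T$. Lemma~\ref{lem:conjugate}(a) then gives
$\|z_t\|_\infty\le2R+1+\lambda=O(\sqrt n)$, as required.

To prove the claim, let $X$ minimize
\[
H(X)=\Phi(z+x+X_0-X)+\sum_i\psi(X_i)
\]
over $(\lambda+1)P$. Since $\lambda P+x\subset(\lambda+1)P$, we have
$H(X)\le\Psi(z)+n/4$. So it is enough to find a vertex $y$ of $P$ with
$X-y\in\lambda P$. Let $\prod_SP_S$ be the smallest face of $P$ that contains
$X/(\lambda+1)$. We find, for each part $S$, a vertex $y_S$ of $P_S$ with
$X_S-y_S\in\lambda P_S$. Together these form $y$.

Suppose first that $|S|\le\lambda$. By Carath\'eodory's theorem,
$X_S/(\lambda+1)$ is a convex combination of at most $|S|$ vertices of $P_S$. One
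of them has weight at least $1/(\lambda+1)$, and we take it as $y_S$.

Now suppose that $|S|>\lambda$, and let $w$ be the price at $z+x+X_0-X$. For all
$i,j\in S$ and small $t$, the points $X\pm t(e_i-e_j)$ lie in $(\lambda+1)P$.
Since $X$ is a minimizer and $\psi$ is $1$-Lipschitz,
Lemma~\ref{lem:conjugate}(b) gives $|w_i-w_j|\le2$. Thus \eqref{eq:clique}
applies.

The coordinates of $X_S$ have an integer sum. So if $X_S$ is not integral, it has
two fractional coordinates $a$ and $b$. For $v=e_a-e_b$, combining
\eqref{eq:clique}, Lemma~\ref{lem:conjugate}(c) and \eqref{eq:psi} gives
\[
H(X+tv)+H(X-tv)-2H(X)\le(1+o(1))t^2-4t^2<0
\]
for small $t>0$, a contradiction. Hence $X_S$ is an integer point of
$(\lambda+1)P_S$. It is a sum of $\lambda+1$ vertices of $P_S$, and we take any
one of them as $y_S$. \qed

\begin{thebibliography}{99}\small

\bibitem{AdenAli26}
I.~Aden-Ali. Optimal online discrepancy minimization in linear time.
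arXiv:2607.04388, 2026.

\bibitem{AdlerBeFr03}
M.~Adler, P.~Berenbrink, T.~Friedetzky, L.~A. Goldberg, P.~Goldberg, and
M.~Paterson. A proportionate fair scheduling rule with good worst-case
performance. In \emph{SPAA}, 2003.

\bibitem{AdlerKi05}
R.~L. Adler, B.~Kitchens, M.~Martens, C.~Pugh, M.~Shub, and C.~Tresser. Convex
dynamics and applications. \emph{Ergodic Theory and Dynamical Systems}, 25, 2005.

\bibitem{AgeevSv04}
A.~A. Ageev and M.~I. Sviridenko. Pipage rounding: a new method of constructing
algorithms with proven performance guarantee. \emph{Journal of Combinatorial
Optimization}, 8, 2004.

\bibitem{Ajtai98}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman, and O.~Waarts. Fairness
in scheduling. \emph{Journal of Algorithms}, 29, 1998.

\bibitem{AltschulerTi26}
D.~J. Altschuler and K.~Tikhomirov. Online Beck--Fiala down to logarithmic
sparsity. arXiv:2607.14238, 2026.

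\bibitem{AlweissLiSa21}
R.~Alweiss, Y.~P. Liu, and M.~Sawhney. Discrepancy minimization via a
self-balancing walk. In \emph{STOC}, 2021.

\bibitem{ArndtMoPr26}
S.~Arndt, B.~Moseley, and K.~Pruhs. An efficient algorithm for matroid cups.
arXiv:2611.26602, 2026.

\bibitem{Banaszczyk98}
W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex
bodies. \emph{Random Structures \& Algorithms}, 12, 1998.

\bibitem{BansalPr26}
N.~Bansal, M.~Prabhu, S.~Singla, and S.~M. Sundaram. The cube-root phenomenon in
online carpooling. arXiv:2609.21348, 2026.

\bibitem{Barany79}
I.~B\'ar\'any. On a class of balancing games. \emph{Journal of Combinatorial
Theory, Series A}, 26, 1979.

\bibitem{BaranyGr81}
I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in
finite-dimensional spaces. \emph{Linear Algebra and its Applications}, 41, 1981.

\bibitem{Czerwinski26}
W.~Czerwi\'nski, D.~Dadush, E.~Ergen, A.~Ghosh, S.~Lasota, and \L.~Orlikowski.
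Greedy vector balancing. arXiv:2606.17991, 2026.

\bibitem{DadushGa19}
D.~Dadush, S.~Garg, S.~Lovett, and A.~Nikolov. Towards a constructive version of
Banaszczyk's vector balancing theorem. \emph{Theory of Computing}, 15, 2019.

\bibitem{DietzSl87}
P.~Dietz and D.~Sleator. Two algorithms for maintaining order in a list. In
\emph{STOC}, 1987.

\bibitem{FeichtnerSt05}
E.~M. Feichtner and B.~Sturmfels. Matroid polytopes, nested sets and Bergman
fans. \emph{Portugaliae Mathematica}, 62, 2005.

\bibitem{Harks26}
T.~Harks. Polyhedral invariance and quantitative bounds for robust greedy
dynamics. arXiv:2609.18342, 2026.

\bibitem{ImMoZh21}
S.~Im, B.~Moseley, and R.~Zhou. The matroid cup game. \emph{Operations Research
Letters}, 49, 2021.

\bibitem{KulkarniReRo24}
J.~Kulkarni, V.~Reis, and T.~Rothvoss. Optimal online discrepancy minimization.
In \emph{STOC}, 2024.

\bibitem{Kuszmaul20}
W.~Kuszmaul. Achieving optimal backlog in the vanilla multi-processor cup game.
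In \emph{SODA}, 2020. arXiv:1910.13533.

\bibitem{KuszmaulWe21}
W.~Kuszmaul and A.~Westover. The variable-processor cup game. In \emph{ITCS},
2021.

\bibitem{Liu69}
C.~L. Liu. Scheduling algorithms for multiprocessors in a hard real-time
environment. \emph{JPL Space Programs Summary}, 1969.

\bibitem{MatousekNiTa20}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar. Factorization norms and hereditary
discrepancy. \emph{International Mathematics Research Notices}, 2020.

\bibitem{Mendoza26}
M.~Mendoza-Cadena, A.~Merino, M.~A. Nielsen, and K.~Schewior. Combinatorial
perpetual scheduling: existence and computation of low-height schedules.
arXiv:2602.11826, 2026.

\bibitem{PeyreCu19}
G.~Peyr\'e and M.~Cuturi. Computational optimal transport. \emph{Foundations and
Trends in Machine Learning}, 11, 2019.

\bibitem{Schrijver03}
A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
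Springer, 2003.

\bibitem{Spencer77}
J.~Spencer. Balancing games. \emph{Journal of Combinatorial Theory, Series B},
23, 1977.

\bibitem{Tijdeman80}
R.~Tijdeman. The chairman assignment problem. \emph{Discrete Mathematics}, 32,
1980.

\end{thebibliography}

\appendix

\section{Comparison with the Greedy Algorithm}\label{app:greedy}

In a matroid cup game, the greedy algorithm serves a base of maximum total fill.
For identical processors, this is the algorithm analyzed in \cite{Kuszmaul20}.
Its guarantee does not survive the introduction of affinities.

\begin{proposition}
For every odd $n\ge3$, there is a vanilla cup game on $n$ cups, with unit-speed
processors that can each serve three cups, in which the greedy algorithm has
backlog at least $(n-1)/10$.
\end{proposition}
\begin{proof}
There is a processor for each even $k\in[n]$, and it can serve cups $k-1$, $k$
and $k+1$. The schedules are the sets of cups that can be perfectly matched to
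the processors. These are the bases of a transversal matroid. Let $B_0$ be the
set of even cups, and let $\epsilon=1/10$.

For $i<n$, define two bases $B$ and $B'=B-i+(i+1)$ as follows. If $i$ is even, let
$B=B_0$. If $i$ is odd, let $B=B_0-(i+1)+i$. In both cases, whenever $B-j+l$ is a
base, we have $|j-l|\le3$. Indeed, either $l$ takes over the processor of $j$, or
$i$ is odd and $l$ takes over the processor of $i$, which in turn displaces
$j=i-1$.

Suppose that the fills of cups at distance at most $3$ differ by at most
$5\epsilon$, and that the filler pours
$(1-\epsilon)\mathbf 1_B+\epsilon\mathbf 1_{B'}$. Then every single exchange
strictly reduces the total fill of $B$. So $B$ is the unique base of maximum
fill, and greedy serves it. As a result, cup $i+1$ gains $\epsilon$, cup $i$ loses
$\epsilon$ (or remains empty), and no other cup changes.

Performing this move for $i=1,\ldots,r-1$ in turn adds $\epsilon$ to cup $r$,
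leaves cup $1$ empty, and restores the other cups. The filler uses this to pass
from the fills $\epsilon\min\{i-1,\ell\}$ to the fills
$\epsilon\min\{i-1,\ell+1\}$, one cup at a time, for $\ell=0,\ldots,n-2$.
Throughout, the fills of cups at distance at most $3$ differ by at most
$5\epsilon$. At the end, cup $n$ holds $(n-1)\epsilon$.
\end{proof}

\end{document}
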